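\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\J}{\mathbf J}
\newcommand{\rr}{\mathbf r}
\newcommand{\nn}{\mathbf n}
\newcommand{\pp}{\boldsymbol\pi}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Alg}{\mathfrak A}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
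\newcommand{\ZZ}{\mathbb Z}

\title{All differential symmetries of the charged harmonic oscillator\\ in the field of a Dirac monopole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The McIntosh--Cisneros oscillator, with monopole coupling $q$, conserves the angular momentum $\J$ and a rank-2 tensor $T'$ of fourth order. Marquette and Vinet recently found covariant relations between these operators and left open whether they are complete. We prove that they are, and we determine all differential operators, of any order and on any connected open set, that commute with the Hamiltonian $H$. When $2q$ is odd, they are the polynomials in $H$, $\J$ and $T'$. When $q$ is an integer this is false: one further tensor, of rank $2|q|+2$ and order $4|q|+2$, is needed and suffices, and the full symmetry algebra is an idealiser in that of the ordinary oscillator. In both cases we give a basis and count the symmetries of each order. We also give a Poincar\'e--Birkhoff--Witt basis of the covariant algebra, and classify its finite-dimensional representations at every complex energy and charge, with no assumption on multiplicities, parity or unitarity.
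\end{abstract}

\section{Introduction}

The accidental degeneracy of the isotropic oscillator is explained by the operators $a_i^\dagger a_j$, which span the Lie algebra $\mathfrak u(3)$. A magnetic monopole at the origin destroys these constants of motion. The degeneracy nevertheless persists, as McIntosh and Cisneros showed \cite{MC}, if the potential is supplemented by $q^2/2r^2$, where $q\in\frac12\ZZ$ is the monopole coupling. Labelle, Mayrand and Vinet \cite{LMV} traced it to a conserved tensor of rank 2 and order four, and found no new symmetry of order two or three. Hoque, Marquette and Zhang \cite{HMZ} derived polynomial algebras for this system from recurrence relations, and Inzunza, Plyushchay and Wipf \cite{IPW} studied its hidden and conformal symmetries.

Our starting point is the paper of Marquette and Vinet \cite{MV}. They obtained covariant relations between $\J$ and a shifted form $T'$ of the conserved tensor, and used them to define an abstract algebra. They classified its finite-dimensional representations under three restrictions: the energy and charge are physical, each angular momentum occurs at most once, and all angular momenta have the parity of the level. They left open the completeness of the relations, the existence of a Poincar\'e--Birkhoff--Witt (PBW) basis, and the representations with multiplicities or mixed parity \cite[Proposition 6.2 and Section 10]{MV}. Behind these questions lies a more basic one: do $H$, $\J$ and $T'$ generate \emph{all} the symmetries? The aim of this paper is to answer these four questions.

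The main result is an explicit basis of the algebra of all differential operators commuting with $H$ (Theorem~\ref{thm:basis}). It shows that $H$, $\J$ and $T'$ generate this algebra if and only if $q$ is not an integer (Theorem~\ref{thm:gen}). For integer $q$ one more tensor is required. Its order is $4|q|+2$, so no search up to a fixed order finds it for all charges. The full algebra is then an explicit subalgebra of the algebra generated by the $a_i^\dagger a_j$ (Theorem~\ref{thm:ideal}). The relations of \cite{MV} are complete for the algebra generated by $H$, $\J$ and $T'$, which has a PBW basis (Theorem~\ref{thm:pbw}). Finally, the three restrictions on the representations are removed (Theorem~\ref{thm:reps}).

Several ideas are borrowed. The use of Killing tensors to bound the symmetries of each order is standard; see \cite{Eastwood,MSS} for the Laplacian. Our reduction to radial operators depending polynomially on $l$ is in the spirit of step algebras \cite{Mickelsson} and of the recurrence method \cite{KKM}. The new tensor is obtained by Darboux dressing, a device familiar from rational extensions of the oscillator \cite{MQ,CP}. The intertwiner is a power of the Newman--Penrose operator, whose relevance to this system was pointed out in \cite[Section 6.2]{MV}. Additional integrals at integer coupling are known for Calogero--Moser systems \cite{CV}, and subalgebras similar to ours occur as rings of differential operators on cuspidal curves \cite{SS}. The main work here is to prove that there are no other symmetries.

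Section~\ref{sec:model} fixes the notation. The results are stated in Sections~\ref{sec:full} to \ref{sec:reps} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} concludes, and the Appendix records the conventions and the reduced relations taken from \cite{MV}.

\section{The model and its known symmetries}\label{sec:model}

Let $\pp=\mathbf p-e\mathbf A$, with $\nabla\times e\mathbf A=q\,\rr/r^3$. The operators
\[
H=\tfrac12\pp^2+\frac{q^2}{2r^2}+\tfrac12r^2,\qquad \J=\rr\times\pp-q\,\hat\rr
\]
act on sections of the monopole bundle over $\mathbb R^3\setminus\{0\}$. Space inversion exchanges $q$ and $-q$, so we state the results on the physical system for $q\ge0$. We write $\NN=\{0,1,\dots\}$, $A=\J^2$, $\lambda_l=l(l+1)$ and $(x)_n=x(x+1)\cdots(x+n-1)$, and $v_\pm=v_x\pm iv_y$ for any vector $v$. The ladder operators and the conserved tensor are \cite{LMV,MV}
\begin{gather*}
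u=\tfrac i2[A,\rr],\qquad b^\dagger=u+[H,u],\qquad b=u-[H,u],\\
T_{ij}=b_i^\dagger b_j+b_j^\dagger b_i-\tfrac23\delta_{ij}\,b^\dagger\!\cdot b,\qquad T'=T+2(H-1)J^{(2)} .
\end{gather*}
The top spherical component of $T'$ is
\[
X=T'_2=b^\dagger_+b_++(H-1)J_+^2,\qquad b_+^\dagger=b_x^\dagger+ib_y^\dagger .
\]

\begin{proposition}[{\cite[Theorem 3.3]{MV}}]\label{prop:MV}
With $\Aa=A+1-q^2$, and with the polynomials $f_1$, $p_2$, $t_0$ in $A,H,q$ given in the Appendix,
\begin{equation}\label{eq:rel}
\begin{gathered}
\J\cdot T'=\tfrac13(4q^2-1)H\,\J,\qquad \Tr T'^2=t_0,\qquad [T'\otimes T']^{(1)}=\sqrt{\tfrac{18}5}\,f_1\,J,\\
[T'\otimes T']^{(2)}=\tfrac4{\sqrt{21}}\big[\tfrac12(4q^2-1)H\,T'+p_2J^{(2)}\big],\qquad
[T'\otimes T']^{(3)}=8(2\Aa-H^2)J^{(3)} .
\end{gathered}
\end{equation}
The first relation implies
\begin{equation}\label{eq:double}
[A,[A,T']]=8\{A,T'\}-12T'+8(1-4q^2)H\,J^{(2)} .
\end{equation}
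\end{proposition}

In the gauge $e\mathbf A=-q\cos\theta\,d\varphi$ one has $J_z=-i\partial_\varphi$ and $J_\pm=e^{\pm i\varphi}(\pm\partial_\theta+i\cot\theta\,\partial_\varphi-q/\sin\theta)$. The Newman--Penrose operators \cite{NP,Dray} are
\[
\eth=-\Big(\partial_\theta+\frac i{\sin\theta}\partial_\varphi-q\cot\theta\Big),\qquad
\bar\eth=-\Big(\partial_\theta-\frac i{\sin\theta}\partial_\varphi+q\cot\theta\Big).
\]
They are globally defined, they take the charge $q$ to $q+1$ and $q-1$ respectively, and they intertwine the corresponding operators $\J$ and $H$. Moreover $\eth^\dagger=-\bar\eth$, and $\bar\eth\eth=-(A-\lambda_q)$ at charge $q$. At charge zero, with $a=(\rr+\nabla)/\sqrt2$, we shall use the constant of motion
\[
D=(\partial_x+i\partial_y)^2-r_+^2=-2a_+^\dagger a_+ .
\]

\section{The full symmetry algebra}\label{sec:full}

\subsection{A basis}
Let $\Omega\subset\mathbb R^3\setminus\{0\}$ be nonempty, open and connected. A \emph{symmetry} is a linear differential operator on $\Omega$, of finite order and with smooth coefficients, that commutes with $H$. The symmetries form an algebra $\Cc_q$, and $\Sc_q$ denotes the subalgebra generated by $H$, $\J$ and $T'$. An operator $S$ is \emph{highest of weight} $L\in\ZZ$ if $[J_+,S]=0$ and $[J_z,S]=LS$. The \emph{multiplet} of a highest symmetry consists of the operators $(\ad J_-)^iS$, $0\le i\le 2L$.

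Set $\nu=|q|$ if $q\in\ZZ$ and $\nu=\infty$ otherwise. For $j\in\NN$ define
\[
Z_j=\begin{cases}X^j,& j\le\nu,\\ \eth^{\,q}D^j\,\bar\eth^{\,q},& j>\nu,\end{cases}
\qquad\quad d_j=2j+2\min(j,\nu).
\]
Each $Z_j$ is a highest symmetry of weight $2j$, defined on all of $\mathbb R^3\setminus\{0\}$.

\begin{theorem}\label{thm:basis}
Let $q\in\frac12\NN$. The multiplets of the operators
\begin{equation}\label{eq:basis}
Z_j\,H^aA^cJ_+^e\quad(j\ge0),\qquad [A,Z_j]\,H^aA^cJ_+^e\quad(j\ge1),\qquad a,c,e\in\NN,
\end{equation}
form a basis of $\Cc_q$. These operators have weight $2j+e$, and order $d_j+2a+2c+e$ and $d_j+2a+2c+e+1$ respectively. The multiplets of order at most $N$ span the space $\Cc_q^N$ of symmetries of order at most $N$. In particular $\Cc_q$ does not depend on $\Omega$, and
\begin{equation}\label{eq:hilbert}
\sum_{N\ge0}\dim(\Cc_q^N/\Cc_q^{N-1})\,t^N=\frac{1+\sum_{j\ge1}\big(4j+1-(4j-1)t\big)\,t^{d_j}}{(1-t)^3(1-t^2)} .
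\end{equation}
\end{theorem}

For $q\ne0$ one has $d_1=4$, which recovers the absence of new symmetries of order two or three found in \cite{LMV}.

\subsection{Generators}
\begin{theorem}\label{thm:gen}
Let $q\in\frac12\NN$.
\begin{enumerate}[label=(\roman*)]
\item If $q\notin\ZZ$, then $\Cc_q=\Sc_q$.
\item If $q\in\ZZ$, every symmetry of order less than $4q+2$ lies in $\Sc_q$. The symmetry
\[
Z_{q+1}=\eth^{\,q}D^{q+1}\bar\eth^{\,q},
\]
of order $4q+2$ and weight $2q+2$, does not. The algebra $\Cc_q$ is generated by $H$, $\J$, $T'$ and $Z_{q+1}$.
\end{enumerate}
\end{theorem}

At $q=0$ the additional generator is $D$, and $\Cc_0$ is generated by the $a_i^\dagger a_j$, as expected. The first new case is $q=1$, where $\eth D^2\bar\eth$ is the top component of a conserved tensor of rank 4 and order six.

\section{Completeness of the covariant relations}\label{sec:pbw}

\begin{definition}[{\cite[Definition 6.1]{MV}}]
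For $q\in\CC$, the algebra $\Alg_q$ is generated by a central element $H$, an $\so(3)$ triple $\J$ and a rank-2 tensor operator $T'$, with the relations \eqref{eq:rel}.
\end{definition}

\begin{theorem}\label{thm:pbw}
Let $q\in\CC$.
\begin{enumerate}[label=(\roman*)]
\item The elements $X^jH^aA^cJ_+^e$ $(j\ge0)$ and $[A,X^j]H^aA^cJ_+^e$ $(j\ge1)$ form a basis of the centraliser of $J_+$ in $\Alg_q$.
\item The following ordered monomials, with exponents in $\NN$, form a basis of $\Alg_q$:
\begin{align*}
&H^aJ_+^cJ_-^dJ_z^e\,(T'_2)^i(T'_{-2})^j&&\text{with at least one of $e,i,j$ equal to $0$},\\
&H^aJ_+^cJ_-^d\,(T'_2)^i(T'_{-2})^j\,T'_\mu&&\text{with }\mu\in\{-1,0,1\}.
\end{align*}
\item For $q\in\frac12\ZZ$, the natural map $\Alg_q\to\Sc_q$ is an isomorphism.
\end{enumerate}
\end{theorem}

A differential operator that annihilates every eigenfunction of $H$ is zero, because the eigenfunctions are complete. Hence $\Sc_q$ is also the algebra of operators on states considered in \cite{MV}, and (iii) answers the question in \cite[Proposition 6.2(i)]{MV}.

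\section{Integer charges and the ordinary oscillator}\label{sec:ideal}

For integer $q$ the full algebra has a description that needs no generators. Let
\[
\Delta=\prod_{i=0}^{q-1}(A-\lambda_i)\in\Cc_0 .
\]

\begin{theorem}\label{thm:ideal}
Let $q\in\NN$. For every $S\in\Cc_q$ there is a unique $\iota(S)\in\Cc_0$ such that $S\,\eth^{\,q}=\eth^{\,q}\,\iota(S)$. The map $\iota$ is an algebra isomorphism from $\Cc_q$ onto the idealiser
\[
\mathcal I=\{U\in\Cc_0:\ \Delta U\in\Cc_0\,\Delta\}.
\]
\end{theorem}

Through $\iota$, each level of the ordinary oscillator is a representation of $\Cc_q$, and $\eth^{\,q}$ is a homomorphism from it to the level of the charged system with the same energy. Its kernel, spanned by the states with $l<q$, is therefore a subrepresentation. This explains why the second family of representations in \cite[Theorem 6.3]{MV} is carried by that kernel.

\section{The finite-dimensional representations}\label{sec:reps}

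Fix $q,E\in\CC$, let $V_l$ be the representation of $\so(3)$ of spin $l$, and put
\[
F(s)=(E^2-s^2)\big(s^2-(q-\tfrac12)^2\big)\big(s^2-(q+\tfrac12)^2\big).
\]
A \emph{chain} is a nonempty progression $\Gamma=\{l_0,l_0+2,\dots,l_1\}\subset\frac12\NN$ such that
\begin{equation}\label{eq:chain}
F(l_1+\tfrac32)=0,\qquad\text{and}\qquad l_0\in\{0,1\}\ \text{ or }\ F(l_0-\tfrac12)=0 .
\end{equation}
A \emph{break} of $\Gamma$ is an element $l\ne l_1$ of $\Gamma$ with $F(l+\frac32)=0$.

\begin{theorem}\label{thm:reps}
The indecomposable finite-dimensional representations of $\Alg_q$ with $H=E$ are classified by a chain $\Gamma$ together with a choice, at each break $l$, of one of the two blocks $l\to l+2$ and $l+2\to l$ of $T'$. The representation space is $\bigoplus_{l\in\Gamma}V_l$. At each break the chosen block vanishes and the other does not. The representation is irreducible if and only if $\Gamma$ has no break.
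\end{theorem}

By Schur's lemma this includes all finite-dimensional irreducible representations. At fixed energy, multiplicities and mixed parities arise only from direct sums. For the full algebra nothing new appears among the irreducible representations.

\begin{proposition}\label{prop:restrict}
For $q\in\frac12\NN$, restriction gives a bijection between the isomorphism classes of finite-dimensional irreducible representations of $\Cc_q$ and those of $\Sc_q\cong\Alg_q$.
\end{proposition}

\section{Proofs}\label{sec:proofs}

We attach to each highest symmetry a family of radial intertwiners, polynomial in $l$ (Section~\ref{sec:local}), and classify these families (Section~\ref{sec:radial}). The key step is that a family coming from a symmetry must vanish at certain negative integers $l$, whose number depends on whether $q$ is an integer (Section~\ref{sec:zeros}). The theorems are then deduced in turn.

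\subsection{Local form and radial parts}\label{sec:local}
If $S$ is a symmetry of order $N$, its principal symbol $\sigma$ satisfies $\mathbf p\cdot\nabla_{\rr}\sigma=0$. It is thus a Killing tensor on a connected open subset of Euclidean space, and hence a homogeneous polynomial of degree $N$ in $\mathbf p$ and $\rr\times\mathbf p$ \cite{Thompson}. This has two consequences. First, $\Cc_q^N$ is a finite-dimensional representation of $\so(3)$ under $\ad\J$, with integer spins. It is therefore spanned by multiplets, and a highest symmetry of negative weight is zero. Second, a symmetry that vanishes on a nonempty open subset of $\Omega$ is zero.

Since the operators \eqref{eq:basis} are globally defined, we may therefore take for $\Omega$ a small box in the coordinates $(r,\theta,\varphi)$, away from the polar axis. We shall often cancel a factor $J_+$, $\eth$ or a nonzero polynomial in $A$. This is allowed because their principal symbols are nonzero polynomials in $\mathbf p$ at every point.

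Put $w=e^{i\varphi}\sin\theta$ and $\zeta=\cos\theta$. The complex vector fields dual to $dw$ and $d\zeta$ are given by
\[
w\partial_w=-i\partial_\varphi,\qquad \partial_\zeta=-\frac1{\sin\theta}(\partial_\theta+i\cot\theta\,\partial_\varphi),
\]
and we set $\Lambda=w\partial_w+\zeta\partial_\zeta$. After the factor $r^{-1}\tan^q(\theta/2)$ is removed from the wave functions of charge $q$, the operators of Section~\ref{sec:model} become
\begin{equation}\label{eq:local}
\begin{gathered}
J_z=w\partial_w,\qquad J_+=-w\partial_\zeta,\qquad J_-=w^{-1}\big((1-\zeta^2)\partial_\zeta-2\zeta\,w\partial_w-2q\big),\\
A=J_-J_++J_z(J_z+1)=\Lambda(\Lambda+1)-\partial_\zeta^2+2q\,\partial_\zeta,\qquad H=\tfrac12\big(-\partial_r^2+r^{-2}A+r^2\big),\\
u_+=irw(\Lambda+1),\qquad \eth=\Lambda+\partial_\zeta-q,\qquad \bar\eth=-(\Lambda-\partial_\zeta+q).
\end{gathered}
\end{equation}
The operators $H$, $\J$, $T'$ now have coefficients polynomial in $q$. They are thus defined on the box for every $q\in\CC$, and Proposition~\ref{prop:MV} remains true for them. Until the end of Section~\ref{sec:zeros}, $q$ is any complex number.

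\begin{lemma}\label{lem:hat}
Let $S$ be a highest differential operator of weight $L$. There is a unique differential operator $\hat S(l)$ in $r$, polynomial in $l$, such that
\[
S\big(f(r)w^l\big)=\big(\hat S(l)f\big)\,w^{l+L}\qquad(l\in\CC).
\]
We call it the radial part of $S$. It has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The total degree of $\hat S$ in $(l,\partial_r)$ is at most the order of $S$.
\item If $S_2$ has weight $L_2$, then $\widehat{S_1S_2}(l)=\hat S_1(l+L_2)\hat S_2(l)$.
\item $\hat S=0$ if and only if $S=S'J_+$ with $S'$ highest of weight $L-1$. If $S$ is a symmetry of order $N$, then $S'$ is a symmetry of order $N-1$.
\item $S(f\,w^{l-d}\zeta^d)=w^{l+L-d}\big((\hat S(l)f)\,\zeta^d+\text{lower powers of }\zeta\big)$ for $d\in\NN$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector fields $\partial_r$, $\Lambda$, $J_+$ commute and form a frame. So $S=\sum s_{abk}\,\partial_r^a\Lambda^bJ_+^k$ with unique smooth functions $s_{abk}$. The conditions on $S$ say that $J_+s_{abk}=0$ and $J_zs_{abk}=(L-k)s_{abk}$, that is, $w^{k-L}s_{abk}$ depends only on $r$. Hence
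\begin{equation}\label{eq:normal}
S=\sum_{k\ge0}w^{L-k}\,S^{(k)}(\Lambda)\,J_+^k ,
\end{equation}
where the $S^{(k)}(l)$ are radial operators polynomial in $l$. Then $\hat S=S^{(0)}$, and the properties can be read off. In (iii), $[H,S']J_+=0$ gives $[H,S']=0$.
\end{proof}

Define
\begin{gather*}
h_l=\tfrac12\Big(-\partial_r^2+\frac{\lambda_l}{r^2}+r^2\Big),\qquad
\rho_l=\Big(\partial_r-\frac{l+2}r-r\Big)\Big(\partial_r-\frac{l+1}r+r\Big),\\
\rho^{(j)}_l=\rho_{l+2j-2}\cdots\rho_{l+2}\,\rho_l,\qquad \rho^{(0)}_l=1 .
\end{gather*}
By \eqref{eq:local}, the radial parts of $H$, $A$, $u_+$, $\eth$ and $\bar\eth$ are $h_l$, $\lambda_l$, $i(l+1)r$, $l-q$ and $-(l+q)$. Since $h_{l+1}r-rh_l=-\partial_r+(l+1)/r$, the radial parts of $b_+$ and $b_+^\dagger$ are $\pm i(l+1)(\partial_r-(l+1)/r\pm r)$. At charge zero, that of $\partial_x+i\partial_y=-[H,r_+]$ is $\partial_r-(l+1)/r$. Therefore
\[
\hat X=(l+1)(l+2)\,\rho_l,\qquad \hat D=\rho_l ,
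\]
and in particular $h_{l+2}\rho_l=\rho_lh_l$. For $q\in\frac12\NN$, Lemma~\ref{lem:hat}(ii) now gives
\begin{equation}\label{eq:Zhat}
\hat Z_j=\pm\,\pi_j(l)\,\rho_l^{(j)},\qquad \pi_j(l)=(l+1)_\mu\,(l+2j-\mu+1)_\mu,\qquad \mu=\min(j,\nu).
\end{equation}

\begin{lemma}\label{lem:mult}
Let $S$ be highest of weight $2j\ge2$, with $\hat S\neq0$. The radial parts of $SH^aA^c$ and $[A,S]H^aA^c$, for $a,c\in\NN$, form a basis of $\hat S\,\CC[l,h_l]$. Their leading terms for the total degree in $(l,\partial_r)$ are linearly independent. So are the leading terms of the radial parts of the $H^aA^c$.
\end{lemma}

\begin{proof}
The radial parts in question are $\hat S\,h_l^a\lambda_l^c$ and $2j(2l+2j+1)\,\hat S\,h_l^a\lambda_l^c$. The polynomials $\lambda_l^c$ and $(2l+2j+1)\lambda_l^c$ have degrees $2c$ and $2c+1$. Moreover $l$ and the leading term of $h_l$ are algebraically independent.
\end{proof}

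\subsection{The radial intertwiners}\label{sec:radial}

\begin{lemma}\label{lem:radial}
Let $L\in\NN$, and let $R$ be a differential operator on an interval of $(0,\infty)$, with smooth coefficients polynomial in $l$, such that $h_{l+L}R=Rh_l$. If $L$ is odd, then $R=0$. If $L=2j$, then $R=\rho_l^{(j)}g(l,h_l)$ for a unique polynomial $g$.
\end{lemma}

\begin{proof}
Suppose $R=\sum_{k\le N}x_k\partial_r^k$ with $x_N\ne0$. The coefficient of $\partial_r^{k+1}$ in the intertwining relation expresses $x_k'$ as a combination of $x_{k+1}''$ and $x_{k+1},\dots,x_N$ over $\CC[l,r^{\pm1}]$. Hence $x_N\in\CC[l]$, and by descending induction $x_k\in\CC[l,r^{\pm1},\log r]$. So $R$ and the relation extend to $(0,\infty)$.

Take $l$ real and large. The functions $\phi_{nl}=r^{l+1}e^{-r^2/2}L_n^{(l+1/2)}(r^2)$, $n\in\NN$, satisfy $h_l\phi_{nl}=(2n+l+\frac32)\phi_{nl}$. For every $n$, the function $R\phi_{nl}$ solves the eigenvalue equation of $h_{l+L}$ with the same eigenvalue, and it tends to $0$ at $0$ and at $\infty$. Thus
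\begin{equation}\label{eq:Rphi}
R\phi_{nl}\in\CC\,\phi_{n-L/2,\,l+L}\ \text{ if }n-L/2\in\NN,\qquad R\phi_{nl}=0\ \text{ otherwise}.
\end{equation}
For odd $L$ the kernel of $R$ would be infinite-dimensional, which is impossible. So let $L=2j$.

\emph{The order $N$ is at least $2j$.} By \eqref{eq:Rphi}, $R$ annihilates $\phi_{nl}$ for $n<j$. The substitution $r\to ir$, $\log r\to\log r+i\pi/2$ changes $h_l$ into $-h_l$. It turns $R$ into another intertwiner, which annihilates the same functions. By analytic continuation, $R$ annihilates $\phi_{nl}(-ir)$ for $n<j$. These $2j$ functions have the distinct eigenvalues $\pm(2n+l+\frac32)$, so $N\ge2j$.

\emph{The order $N$ is even.} Let $t$ denote formal transposition. The operator $Y=(\rho_l^{(j)})^tR-R^t\rho_l^{(j)}$ commutes with $h_l$ and satisfies $Y^t=-Y$. By \eqref{eq:Rphi} with $L=0$, $Y\phi_{nl}$ is a multiple of $\phi_{nl}$. For large $l$, integration by parts gives $\int_0^\infty\phi_{nl}\,Y\phi_{nl}\,dr=0$. So $Y$ annihilates every $\phi_{nl}$, and $Y=0$. The coefficient of $\partial_r^{N+2j}$ in $Y$ is $(1-(-1)^N)x_N$, so $N$ is even.

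Subtracting $x_N\,\rho_l^{(j)}(-2h_l)^{N/2-j}$ from $R$ lowers the order, and induction gives $g$. It is unique because the operators $\rho_l^{(j)}h_l^a$ have distinct orders.
\end{proof}

\subsection{The zeros imposed by the angular variables}\label{sec:zeros}
The charge enters through one observation. By \eqref{eq:local}, the equation $J_-(w^{-\kappa}p(\zeta))=0$ reads $(1-\zeta^2)p'+(2\kappa\zeta-2q)p=0$. Its solutions are the multiples of $(1-\zeta)^{\kappa-q}(1+\zeta)^{\kappa+q}$. Hence
\begin{equation}\label{eq:lowest}
J_-\big(w^{-\kappa}p(\zeta)\big)=0\ \text{ for a nonzero polynomial }p\quad\Longrightarrow\quad \kappa-q\in\NN\ \text{ and }\ \kappa+q\in\NN .
\end{equation}

\begin{lemma}\label{lem:scalar}
A highest symmetry $S$ of weight $0$ is a polynomial in $H$ and $A$.
\end{lemma}

\begin{proof}
Being a highest vector of weight $0$ in a finite-dimensional representation, $S$ commutes with $J_-$. Let $l$ be one of the infinitely many elements of $\frac12\NN$ with $l-q\notin\ZZ$. By the $\so(3)$ relations, $J_+^{2l}J_-^{2l}w^l\neq0$ and $J_+J_-^{2l+1}w^l=0$. Thus $J_-^{2l}w^l=w^{-l}p(\zeta)$ with $p$ a nonzero polynomial, and $J_-^{2l+1}w^l=c\,w^{-l-1}$. By \eqref{eq:lowest}, $c\ne0$.

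Applying $J_-^{2l+1}$ to $S(fw^l)$ gives $\hat S(l)=\hat S(-l-1)$, which then holds for all $l$. By Lemma~\ref{lem:radial}, $\hat S=g(\lambda_l,h_l)$ for a polynomial $g$. Therefore $S-g(A,H)=S'J_+$ with $S'$ a highest symmetry of weight $-1$, and $S'=0$.
\end{proof}

\begin{lemma}\label{lem:even}
For every highest symmetry $S$ there are $M\in\NN$ and a nonzero polynomial $p$ with the following property. If $A\psi=\lambda_l\psi$, $2l\notin\ZZ$ and $p(\lambda_l)\ne0$, then
\begin{equation}\label{eq:even}
\prod_{i=-M}^M(A-\lambda_{l+2i})\,S\psi=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Bc$ be the algebra generated by $H$, $A$, $J_+$ and $X$. We first show, by induction on the weight $L$, that $S\,p(A)\in\Bc$ for some $p\ne0$. The case $L=0$ is Lemma~\ref{lem:scalar}. If $L$ is odd, then $S=S'J_+$ by Lemma~\ref{lem:radial}. If $L=2j\ge2$, put $p_0(A)=\prod_{i=0}^{2j-1}(A-\lambda_i)$. Since $(l+1)_{2j}$ divides $p_0(\lambda_l)$, the radial part of $S\,p_0(A)$ lies in $\widehat{X^j}\,\CC[l,h_l]$. By Lemma~\ref{lem:mult}, $S\,p_0(A)$ differs from an element of $\Bc$ by some $S'J_+$. In both cases the induction hypothesis applies to $S'$.

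Next, $\lambda_{l+2}+\lambda_{l-2}=2\lambda_l+8$ and $\lambda_{l+2}\lambda_{l-2}=\lambda_l^2-8\lambda_l+12$. So \eqref{eq:double} gives
\begin{equation}\label{eq:shift}
(A-\lambda_{l+2})(A-\lambda_{l-2})\,T'\psi=8(1-4q^2)H\,J^{(2)}\psi\qquad\text{if }A\psi=\lambda_l\psi ,
\end{equation}
and the right side is annihilated by $A-\lambda_l$. For $2l\notin\ZZ$ the numbers $\lambda_{l+2i}$, $i\in\ZZ$, are distinct. Hence $X\psi$ is a sum of eigenfunctions of $A$ with eigenvalues $\lambda_l$ and $\lambda_{l\pm2}$. The other generators of $\Bc$ commute with $A$. We may thus take for $M$ the degree in $X$ of an expression for $S\,p(A)$.
\end{proof}

\begin{proposition}\label{prop:zeros}
Let $S$ be a highest symmetry of weight $L$, and let $\kappa$ be an integer with $0\le\kappa<\min(L,\nu)$. Then $\hat S(\kappa-L)=0$ and $\hat S(-\kappa-1)=0$.
\end{proposition}

\begin{proof}
Put $l_*=\kappa-L\le-1$ and $d=2\kappa+1$. By \eqref{eq:local}, $A$ acts triangularly on the monomials $w^m\zeta^i$, $i\in\NN$, with diagonal entries $\lambda_{m+i}$. For real $l<-\frac12$ the numbers $\lambda_{l-d},\dots,\lambda_l$ are distinct. So there is an eigenfunction
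\[
v_l=w^{l-d}(\zeta^d+\text{lower powers}),\qquad Av_l=\lambda_lv_l,
\]
whose coefficients are continuous in $l$. Apply \eqref{eq:even} to $\psi=f(r)v_l$ and let $l\to l_*$. The identity then holds at $l=l_*$. The numbers $\lambda_{l_*+2i}$ are still distinct, because $\lambda_a=\lambda_b$ requires $a=b$ or $a+b=-1$. Consequently
\[
S(fv_{l_*})=w^{-\kappa-1}\big((\hat S(l_*)f)\,\zeta^d+\text{lower powers}\big)
\]
is a sum of eigenfunctions of $A$, each obtained from it by applying a polynomial in $A$.

Suppose that $\hat S(l_*)f$ is nonzero at some $r$, and fix this $r$. One of these eigenfunctions is then $v=w^{-\kappa-1}Q(\zeta)$ with $\deg Q=d$. By triangularity its eigenvalue is $\lambda_\kappa=\lambda_{-\kappa-1}$. Since $A=J_-J_++J_z(J_z+1)$, it follows that $J_-J_+v=0$. But $J_+v=-w^{-\kappa}Q'(\zeta)\ne0$, so \eqref{eq:lowest} gives $q\in\ZZ$ and $\kappa\ge|q|$. This contradicts $\kappa<\nu$, and proves the first assertion.

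For the second, transpose with respect to the measure $\sin\theta\,dr\,d\theta\,d\varphi$. This changes the signs of $\partial_r$, $\partial_\zeta$, $J_z$ and $J_+$, and sends $\Lambda$ to $-\Lambda-1$. By \eqref{eq:local}, $H^t$ is the Hamiltonian of charge $-q$. So $S^t$ is a highest symmetry of weight $L$ for the charge $-q$, which has the same $\nu$. From \eqref{eq:normal} and $\Lambda w^L=w^L(\Lambda+L)$,
\[
\widehat{S^t}(l)=\hat S(-l-L-1)^t .
\]
The first assertion, applied to $S^t$, gives $\hat S(-\kappa-1)=0$.
\end{proof}

\subsection{The basis}
\begin{proof}[Proof of Theorem~\ref{thm:basis}]
By construction $Z_j$ has order at most $d_j$, so $[A,Z_j]$ has order at most $d_j+1$. By \eqref{eq:Zhat} these are the degrees of their radial parts. Hence the orders are as stated, and for $e=0$ the order of each operator \eqref{eq:basis} equals the degree of its radial part.

Consider a linear relation among the operators \eqref{eq:basis} of a given weight. Cancel the lowest power of $J_+$ that occurs and take radial parts. The surviving terms have the same $j$, and Lemma~\ref{lem:mult} shows that their coefficients vanish. So the operators are independent.

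Let $S$ be a highest symmetry of weight $L$ and order $N$. We show by induction on $L$ that it is a combination of operators \eqref{eq:basis} of order at most $N$. For $L=0$ this follows from Lemmas~\ref{lem:scalar} and \ref{lem:mult}. For odd $L$ we have $S=S'J_+$, and the induction hypothesis applies to $S'$.

For $L=2j\ge2$, Lemma~\ref{lem:radial} gives $\hat S=\rho_l^{(j)}g(l,h_l)$. The $2\mu$ roots of $\pi_j$ are the distinct numbers $-\kappa-1$ and $\kappa-2j$, $0\le\kappa<\mu$. By Proposition~\ref{prop:zeros}, $g(l,\cdot)$ vanishes at each of them. Thus $\hat S\in\hat Z_j\,\CC[l,h_l]$. By Lemma~\ref{lem:mult}, $\hat S$ is the radial part of a combination $S_0$ of operators \eqref{eq:basis} with $e=0$. Their leading terms cannot cancel, so each has order at most $\deg\hat S\le N$. Then $S-S_0=S'J_+$ with $S'$ of order at most $N-1$, and the induction is complete.

Complete reducibility of $\Cc_q^N$ gives the statements on multiplets. The left side of \eqref{eq:hilbert} is therefore
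\[
\frac1{(1-t^2)^2}\sum_{e\ge0}t^e\Big(2e+1+(1+t)\sum_{j\ge1}(4j+2e+1)\,t^{d_j}\Big),
\]
and summing over $e$ gives the right side.
\end{proof}

\subsection{The presentation}
\begin{proof}[Proof of Theorem~\ref{thm:pbw}]
Filter $\Alg_q$ by giving $H$, $\J$ and $T'$ the degrees $0$, $1$ and $4$. The filtration is stable under $\ad\J$, which acts locally finitely and hence completely reducibly. In \eqref{eq:rel} the right side of the first relation has degree at most $1$, and the other right sides have degree at most $6$. The relations of rank 1 and 3 give all the commutators $[T'_\mu,T'_{\mu'}]$. So $\gr\Alg_q$ is commutative, and it is a quotient of
\[
\mathcal R=\CC[H,\J,\mathsf T]/(\mathsf T\J,\ \mathsf T^2),
\]
where $\mathsf T$ is a symmetric traceless $3\times3$ matrix of commuting variables.

The entries of $\mathsf T^2$ span the part $V_2\oplus V_0$ of $\operatorname{Sym}^2V_2=V_4\oplus V_2\oplus V_0$. They are thus the six quadrics that generate the ideal of the rational normal quartic $\mathsf T_{ij}=n_in_j$, $\nn^2=0$ \cite{Harris}. Hence $\mathcal R$ is the part of even degree in $\nn$ of
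\[
\CC[H,\J,\nn]/(\nn^2,\ \J\cdot\nn).
\]

A highest vector in $\CC[\J,\nn]$ is an $SO(3)$ invariant of three vectors $\J,\nn,\mathbf e$, evaluated at $\mathbf e=(1,i,0)$. Such invariants are polynomials in the scalar products and the determinant \cite{Weyl}. The highest vectors of $\mathcal R$ are therefore polynomials in $H$, $A$, $J_+$, $n_+$ and $\omega=(\J\times\nn)_+$. The Gram determinant gives $\omega^2=-An_+^2$. So they are spanned by
\[
n_+^{2j}\,H^aA^cJ_+^e\quad(j\ge0),\qquad n_+^{2j-1}\omega\,H^aA^cJ_+^e\quad(j\ge1).
\]
The class of $X$ in degree $4$ is the image of $\frac12n_+^2$. The class of $[A,X^j]=\sum_i\{J_i,[J_i,X^j]\}$ in degree $4j+1$ is the image of a nonzero multiple of $n_+^{2j-1}\omega$. By complete reducibility and induction on $m$, the elements in (i) of degree at most $m$ span the centraliser of $J_+$ in the $m$-th term of the filtration.

For every $q\in\CC$, the formulas \eqref{eq:local} give a representation of $\Alg_q$ by differential operators. The images of the elements in (i) are independent, by Lemma~\ref{lem:mult} for $S=X^j$ and the argument used above for \eqref{eq:basis}. This proves (i). The kernel of the representation is stable under $\ad\J$ and contains no nonzero highest vector, so it is zero. This proves (iii). The same independence shows that $\mathcal R\to\gr\Alg_q$ is injective on highest vectors, and hence is an isomorphism.

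Finally put $n_+=\xi^2$, $n_-=-\eta^2$, $n_z=\xi\eta$, so that $\mathsf T_\mu$ is a nonzero multiple of $\xi^{2+\mu}\eta^{2-\mu}$. Then $\mathcal R$ is the part of
\[
\CC[H,\J,\xi,\eta]/(2J_z\xi\eta+J_-\xi^2-J_+\eta^2)
\]
whose degree in $(\xi,\eta)$ is divisible by $4$. Its monomials not divisible by $J_z\xi\eta$ form a basis. Up to nonzero constants they are the classes of the monomials in (ii).
\end{proof}

\subsection{The generators}
\begin{proof}[Proof of Theorem~\ref{thm:gen}]
The operators \eqref{eq:basis} with $j\le\nu$ lie in $\Sc_q$. This gives (i), and also the first assertion of (ii), since $d_j\ge4q+2$ for $j>q$.

Let $q\in\NN$. By Theorem~\ref{thm:pbw}, the radial part of a highest element of $\Sc_q$ of weight $2q+2$ is divisible by $(l+1)_{2q+2}$. It therefore vanishes at $l=-q-1$. Since $\pi_{q+1}=(l+1)_q(l+q+3)_q$ does not vanish there, $Z_{q+1}\notin\Sc_q$.

Let $\Cc'$ be the algebra generated by $\Sc_q$ and $Z_{q+1}$. We show by induction on the weight that it contains every highest symmetry. By Theorem~\ref{thm:basis}, only the operators $Z_j$ with $j\ge q+2$ need attention. By \eqref{eq:Zhat},
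\[
\widehat{XZ_{j-1}}=\pm(l+2j-q-1)_2\,\hat Z_j,\qquad \widehat{Z_{j-1}X}=\pm(l+q+1)_2\,\hat Z_j .
\]
The two quadratic factors are coprime, because $2j-q-1\ge q+3$. By B\'ezout's identity and Lemma~\ref{lem:mult}, $\Cc'$ contains a highest element of weight $2j$ with radial part $\hat Z_j$. It differs from $Z_j$ by $S'J_+$, where $S'$ has lower weight and so lies in $\Cc'$. Since $\Cc'$ contains $\J$, it contains all the multiplets.
\end{proof}

\subsection{The idealiser}
\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
Let $W=\eth^{\,q}$, acting from charge $0$ to charge $q$. By \eqref{eq:local}, $W=K(K-1)\cdots(K-q+1)$ with $K=\Lambda+\partial_\zeta$. Moreover $Kw=w(K+1)$, $[K,J_+]=0$ and $u_+=ir\big(w(K+1)+J_+\big)$. It follows that
\[
u_+W=W\,(u_+-iq\,r_+).
\]
The operators $S$ for which $SW=WU$, with $U$ a differential operator, form an algebra. It contains $H$, $\J$ and $u_+$, and hence $X$. It contains the $Z_j$ with $j>q$ by their definition. By Theorem~\ref{thm:basis} it contains $\Cc_q$. Cancelling $W$ shows that $U=\iota(S)$ is unique and commutes with $H$, and that $\iota$ is an injective homomorphism.

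The algebra $\Cc_q$ is closed under formal adjoints, and $W^\dagger W=\Delta$. Hence
\[
\Delta\,\iota(S)=W^\dagger SW=\iota(S^\dagger)^\dagger\Delta ,
\]
so that $\iota(\Cc_q)\subset\mathcal I$. Since $\hat W=(l-q+1)_q$, formula \eqref{eq:Zhat} gives
\begin{equation}\label{eq:iotaZ}
\widehat{\iota(Z_j)}=\pm(l-q+1)_{2\min(j,q)}\;\rho^{(j)}_l .
\end{equation}

The algebra $\mathcal I$ is stable under $\ad\J$. It remains to show, by induction on the weight $L$, that every highest $U\in\mathcal I$ lies in the image. The case $L=0$ is Lemma~\ref{lem:scalar}. Write $\Delta U=U'\Delta$. Then $U'$ is also highest of weight $L$.

If $L=2j\ge2$, let $\hat U=\rho_l^{(j)}g(l,h_l)$ and $\hat U'=\rho_l^{(j)}g'(l,h_l)$. Since $\hat\Delta=(l-q+1)_{2q}$,
\[
(l+2j-q+1)_{2q}\;g=(l-q+1)_{2q}\;g' .
\]
So $g$ is divisible by $(l-q+1)_{2\min(j,q)}$. By \eqref{eq:iotaZ} and Lemma~\ref{lem:mult}, we may subtract an element of the image and assume $\hat U=0$. For odd $L$, $\hat U=0$ holds already. In both cases $\hat U'=0$ as well, so $U=U_1J_+$ and $U'=U_1'J_+$. Cancelling $J_+$ gives $U_1\in\mathcal I$, and the induction hypothesis applies.
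\end{proof}

\subsection{Representations}
\begin{proof}[Proof of Theorem~\ref{thm:reps}]
Write the representation space as $\bigoplus_lM_l\otimes V_l$, with $M_l=0$ for $l<0$. The tensor $T'$ is given by its reduced matrix elements $R_{l'l}:M_l\to M_{l'}$. By \eqref{eq:shift},
\[
(\lambda_{l'}-\lambda_{l+2})(\lambda_{l'}-\lambda_{l-2})R_{l'l}=0\qquad(l'\ne l).
\]
For $l'=l\pm1$ the scalar factor vanishes only when $\{l,l'\}=\{0,1\}$, and a rank-2 tensor has no such block. So only the blocks $l'=l$ and $l'=l\pm2$ occur.

We use the notation $\alpha_l,x_l,y_l$ and the reduced relations of the Appendix. The first relation \eqref{eq:rel} fixes $\alpha_l$ at the value \eqref{eq:alpha} for $l\ge1$. It also forces $M_{1/2}=0$ unless $(4q^2-1)E=0$, that is, unless $F(0)=0$. The other relations become the equations \eqref{eq:diag}. For $l\ge\frac12$, those of rank 0 and 1 read
\[
\delta_l^++\delta_l^-=0,\qquad -l\,\delta_l^++(l+1)\,\delta_l^-=0 .
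\]
They give $\delta_l^\pm=0$, which implies the remaining ones. For $l=0$ we have $\delta_0^-=0$, because $\Pc(-\frac12)=0$, and the equation of rank 0 gives $\delta_0^+=0$. A representation is thus the same as a family $(M_l,x_l,y_l)$, with $M_{1/2}=0$ unless $F(0)=0$, such that
\begin{equation}\label{eq:quiver}
y_lx_l=\Pc(l+\tfrac32),\qquad x_{l-2}\,y_{l-2}=\Pc(l-\tfrac12)\qquad\text{on every }M_l\ne0 .
\end{equation}

For $l<2$ the second equation is automatic, except that $M_{3/2}\ne0$ requires $F(1)=0$. If $l\ge0$ and $F(l+\frac32)\ne0$, then $x_l$ is an isomorphism and determines $y_l$, and we use it to identify $M_l$ with $M_{l+2}$. If $F(l+\frac32)=0$, the conditions are $x_ly_l=0$ and $y_lx_l=0$. In particular the set of $l$ with $M_l\ne0$ is a disjoint union of chains \eqref{eq:chain}.

After these identifications, the family is a representation of a finite union of linear quivers. Neighbouring vertices are joined by two opposite arrows, both of whose products vanish. This defines a string algebra, and by \cite[Section 3]{BR} its indecomposable finite-dimensional modules are the string and band modules, with distinct strings (up to inversion) giving non-isomorphic modules. Here a string cannot reverse direction, since it would then contain either an arrow next to its inverse or one of the vanishing products. So there are no bands, and a string is an interval of vertices with one arrow chosen between each pair of neighbours. This is the stated classification.

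At a break, the spins on one side span a proper subrepresentation. If there is no break, all the $x_l$ and $y_l$ within the chain are nonzero, and the representation is irreducible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:restrict}]
By Theorem~\ref{thm:gen} we may assume $q\in\NN$. We first extend to $\Cc_q$ the irreducible representation of $\Alg_q$ attached to a chain $\Gamma$. Its spins are integers. Otherwise $l_0-\frac12$ and $l_1+\frac32$ would be distinct zeros of $F$ in $\NN$, whereas $F$ has at most one such zero.

Let $\mathcal N$ be the span of the functions $|\xi|^{E-3/2}Y_{lm}(\xi/|\xi|)$ on $\mathbb R^3\setminus\{0\}$ with $l\equiv l_0\pmod 2$. The algebra $\Cc_0$ acts on $\mathcal N$ by $a_i^\dagger\mapsto\xi_i$, $a_i\mapsto\partial/\partial\xi_i$, with $H=E$. So $\Cc_q$ acts through $\iota$. Suppose that $l$ is a spin of $\mathcal N$ with $F(l+\frac32)=0$. Then either the spins $\le l$ or the spins $>l$ span a subrepresentation:
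\begin{itemize}
\item if $l\in\{q-1,q-2\}$, take $\ker\Delta$, which is stable under $\mathcal I$;
\item if $E=l+\frac32$, take the homogeneous polynomials of degree $l$;
\item if $E=-l-\frac32$, take the annihilator of these polynomials under the $\mathfrak{sl}(3)$-invariant pairing $\int_{S^2}fg$ between functions of degrees $l$ and $-l-3$.
\end{itemize}
Applying this at $l_1$, and at $l_0-2$ if $l_0\ge2$, gives a subquotient of $\mathcal N$ whose spins are those of $\Gamma$. By \eqref{eq:quiver}, it restricts to the given representation of $\Alg_q$.

Next, let $V$ and $V'$ be irreducible finite-dimensional representations of $\Cc_q$ with the same energy $E$ and a common spin $l$. If they were not isomorphic, the map $\Cc_q\to\operatorname{End}V\oplus\operatorname{End}V'$ would be onto. By complete reducibility and Lemma~\ref{lem:scalar}, $(1,0)$ would be the image of a polynomial $g(H,A)$. Then $g(E,\lambda_l)$ would equal both $1$ and $0$. Hence $V\cong V'$.

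Finally, any irreducible finite-dimensional representation of $\Cc_q$ contains an irreducible representation of $\Alg_q$. By the last paragraph it is isomorphic to the extension of the latter.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

When $2q$ is odd, the covariant algebra of \cite{MV} is exactly the algebra of all differential symmetries of the system. When $q$ is an integer, it is a proper subalgebra, and the full algebra is an idealiser in the symmetry algebra of the oscillator without monopole. The difference comes from \eqref{eq:lowest}: a multiplet of integer spin $\kappa$ can terminate only if $q$ is an integer and $\kappa\ge|q|$, and the corresponding zeros of the radial part are then no longer imposed.

Some matters are not treated here. For integer $q$ we have not written covariant relations for the tensor with top component $Z_{q+1}$, although Theorem~\ref{thm:ideal} determines all its products. We have not considered representations in which $H$ fails to be diagonalisable, nor the polynomial integrals of the classical system.

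\appendix
\section{Conventions and reduced relations}

The conventions are those of \cite{MV}. Tensors are coupled by
\[
[U\otimes V]^{(L)}_M=\sum\langle j_1m_1\,j_2m_2|LM\rangle\,U_{m_1}V_{m_2},
\]
and $J^{(2)}=[J\otimes J]^{(2)}$, $J^{(3)}=[J\otimes J^{(2)}]^{(3)}$, $(\J\cdot T)_j=J_iT_{ij}$. The top component of a rank-2 tensor is $T_2=\frac12(T_{xx}-T_{yy}+2iT_{xy})$, so that $J^{(2)}_2=\frac12J_+^2$. The polynomials in \eqref{eq:rel} are
\begin{align*}
3f_1&=52\Aa^2+(104+32q^2)\Aa-36H^2\Aa-(7-4q^2)H^2-60(1-q^2),\\
2p_2&=-12\Aa^2+12(H^2-10)\Aa+(33-12q^2)H^2-36(q^2-1),\\
t_0&=-8A^3+(16q^2-168)A^2+(168q^2-8q^4-304)A-24(q^2-1)(q^2-4)\\
&\quad+H^2\big(8A^2+(78-16q^2)A+\tfrac{32}3(q^2-1)(q^2-4)\big).
\end{align*}

Let $H=E$ on $\bigoplus_lM_l\otimes V_l$, and write $\langle l'm'|T'_\mu|lm\rangle=\langle l\,m\,2\,\mu|l'm'\rangle R_{l'l}$. Suppose that $R_{l'l}=0$ unless $l'-l\in\{0,\pm2\}$. Put
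\[
x_l=R_{l+2,l},\qquad y_l=\sqrt{(2l+1)(2l+5)}\;R_{l,l+2},\qquad \Pc(s)=\frac{8(s^2-\frac14)F(s)}s ,
\]
with $x_l=y_l=0$ for $l<0$. For $l\ge1$ let $\alpha_l$ be $R_{ll}$ divided by the reduced element of $J^{(2)}$, and let $\alpha_0=\alpha_{1/2}=0$.

The following statements are \cite[Lemma 9.5]{MV} combined with the identities of rational functions in $(l,E,q)$ listed after it. The recoupling formulas behind them preserve the order of the factors, so they apply unchanged to matrix-valued $R_{l'l}$.

On $M_l\otimes V_l$ one has $\J\cdot T'=\frac16(2l-1)(2l+3)\,\alpha_l\,\J$. The first relation \eqref{eq:rel} is therefore equivalent to
\begin{equation}\label{eq:alpha}
\alpha_l=\frac{2(4q^2-1)E}{(2l-1)(2l+3)}\qquad(l\ge1),
\end{equation}
together with $(4q^2-1)E=0$ if $M_{1/2}\ne0$. Assume this. The off-diagonal blocks of the other relations are $x_l$ or $y_l$ times a multiple of
\[
\sqrt l\,\big((2l-1)\alpha_l-(2l+7)\alpha_{l+2}\big)\quad\text{or}\quad l(2l-1)\alpha_l+(l+3)(2l+7)\alpha_{l+2}-2(4q^2-1)E ,
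\]
and they vanish. The diagonal block of the relation of rank $L$ on $M_l\neq0$ is present when $L\le2l$, and it reads
\begin{equation}\label{eq:diag}
c_L^+\,\delta_l^++c_L^-\,\delta_l^-=0,\qquad \delta_l^+=y_lx_l-\Pc(l+\tfrac32),\qquad \delta_l^-=x_{l-2}\,y_{l-2}-\Pc(l-\tfrac12),
\end{equation}
with the coefficients
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|cccc}
L&0&1&2&3\\\hline
c_L^+&1&-\frac1{l+1}&\frac1{(l+1)(2l+3)}&-\frac1{(l+1)(l+2)(2l+3)}\\
c_L^-&1&\frac1l&\frac1{l(2l-1)}&\frac1{l(l-1)(2l-1)}
\end{array}
\]
These are finite for $L\le2l$. At $l=0$ the term containing $\alpha_l$ carries a factor $\lambda_l$ and drops out. At $l=\frac12$ the rational identities are first specialised to $(4q^2-1)E=0$. The right side of \eqref{eq:alpha} then vanishes identically and $\Pc$ is a polynomial with $\Pc(0)=0$, so no singular expression has to be evaluated.

\end{document}
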